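\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\omr}{omr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\sign}{sign}

\title{Oriented Matroid Completions and\\ Cocomparability Bigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every fixed $r$, the complexity of deciding whether the rows of a sign matrix are topes of an oriented matroid of rank at most $r$. This relaxation of sign rank was proposed by Lienkaemper, who solved the case $r=2$. We show that a completion of rank at most three exists precisely when normalizing a prescribed row and a suitable column yields a bipartite graph without edge-asteroids. This gives a certifying polynomial-time algorithm for $r=3$, where sign rank itself is NP-hard. For every $r\geq 4$ we prove that the problem is NP-complete. Finally, we deduce that pseudohalfplane hypergraphs, and the split systems that have a planar split network, can be recognized in polynomial time.
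\end{abstract}

\section{Introduction}\label{intro}

In this paper we study a combinatorial relaxation of sign rank, the {\em oriented matroid completion problem}, and we determine its complexity in every fixed rank. The problem becomes hard at rank four, one step later than sign rank does. The tractability of rank three comes from a theorem of Hell, Huang, Lin and McConnell \cite{hhlm} on cocomparability bigraphs.

A {\em sign matrix} $M$ is a nonempty matrix with entries $+$ and $-$. We regard each row $A$ as a sign vector on the set $E$ of columns, and write $A(f)$ for its entry in column $f$. The {\em sign rank} $\sr(M)$ is the least rank of a real matrix with the signs of $M$. Thus $\sr(M)\leq r$ means that the columns can be represented by hyperplanes through the origin of $\mathbb{R}^r$, and the rows by cells of the resulting arrangement. Sign rank at most two can be tested in polynomial time, but {\em it is NP-hard to decide whether $\sr(M)\leq 3$} \cite{basri,bk}.

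Oriented matroids generalize hyperplane arrangements, and their topes generalize the cells. (The definitions are recalled in Section~\ref{forbs}.) A {\em completion} of $M$ is an oriented matroid on $E$ that has every row of $M$ among its topes. We write $\omr(M)$ for the least rank of a completion, so that $\omr(M)\leq\sr(M)$. Lienkaemper \cite{lien} posed the problem of finding $\omr(M)$, as a common relaxation of sign rank and of two notions of rank from data analysis. The parameter has since appeared in learning theory as well \cite{zhang}. She proved that {\em one can decide in time $O(mn)$ whether an $m\times n$ sign matrix has $\omr(M)\leq 2$}. We know of no earlier complexity result for any larger fixed rank. Related completion problems are already NP-complete in rank three; these include extending a partial chirotope \cite{knuth,tsch} and orienting a matroid \cite{rg}.

The case of rank three has also been studied in phylogenetics. A {\em split} is a bipartition of a finite set, and a system of splits is {\em flat} if it is induced by an arrangement of pseudolines on a set of points in the plane \cite{bd,snm}. Balvo\v{c}i\={u}t\.{e}, Bryant and Spillner \cite{bbs} proved that {\em a split system is flat if and only if it can be displayed by a planar split network, and if and only if its splits are topes of a rank three oriented matroid having the all-positive tope}. They characterized the flat systems of maximum size by a condition on four-element subsets. For arbitrary split systems we know of no earlier polynomial-time test.

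A third version of the question concerns hypergraphs. A hypergraph is {\em ABA-free} if its vertices can be ordered so that there are no hyperedges $A,B$ and vertices $u\prec v\prec w$ with $u,w\in A\setminus B$ and $v\in B\setminus A$. A {\em pseudohalfplane hypergraph} arises from an ABA-free hypergraph by complementing some hyperedges. Both notions were studied by Keszegh and P\'alv\"olgyi \cite{kp}. Let us record a hypergraph by its sign matrix, which has a row for each hyperedge and a $+$ for each incidence. It is shown in \cite{kp} that {\em a hypergraph is ABA-free if and only if the rows and columns of its sign matrix can be permuted so as to avoid the submatrix}
\begin{equation}\label{slash}
\begin{pmatrix} - & +\\ + & -\end{pmatrix}.
\end{equation}
Dam\'asdi, Keszegh, P\'alv\"olgyi and Singh \cite{dkps} proved that recognition is NP-complete for each longer alternation $ABAB$, $ABABA$, and so on.

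The matrix (\ref{slash}) is the {\em Slash} matrix of \cite{hhlm}. Let $G(M)$ be the bipartite graph on the rows and columns of $M$ whose edges are the positive entries. In the terminology of \cite{hhlm}, $G(M)$ is a {\em cocomparability bigraph} if $M$ has a {\em Slash-free ordering}, that is, an ordering of the rows and an ordering of the columns under which (\ref{slash}) is not a submatrix. Call an ordered pair of rows $(A,B)$ and an ordered pair of columns $(u,v)$ {\em linked} if
\[A(u)=B(v)=+\quad\mbox{and}\quad A(v)=B(u)=-.\]
An ordering is Slash-free exactly when all linked pairs satisfy
\begin{equation}\label{force}
A\prec B\iff u\prec v .
\end{equation}
Let $\Gamma$ be the equivalence relation on ordered pairs generated by linking. Two rows or two columns $x,y$ form an {\em invertible pair} if $(x,y)\,\Gamma\,(y,x)$. Such a pair makes the conditions (\ref{force}) contradictory. The key idea of \cite{hhlm} is that nothing else can go wrong: if these conditions can be met by orienting the pairs, then they can be met without creating a directed cycle.

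There is also a description by forbidden substructures. An {\em edge-asteroid} is a set of edges $e_0,\dots,e_{2k}$, $k\geq 1$, such that for each $i$ some walk contains $e_{i+k}$ and $e_{i+k+1}$ and avoids the neighbours of both ends of $e_i$, with subscripts modulo $2k+1$.

\begin{tm}[\cite{hhlm}]\label{source}
For a sign matrix $M$, the graph $G(M)$ is a cocomparability bigraph if and only if $M$ has no invertible pair, and if and only if $G(M)$ has no edge-asteroid. A Slash-free ordering, when there is one, can be found in polynomial time.
\end{tm}

The algorithmic statement was also proved, in the language of approval ballots, by Constantinescu and Wattenhofer \cite{cw}. Theorem~\ref{source} already answers the question of \cite{dkps} on recognizing ABA-free hypergraphs. It does not by itself decide whether $\omr(M)\leq 3$. For instance, the matrix of the eight-cycle has an invertible pair, although its sign rank is two. What is missing is the freedom to change signs.

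A {\em switching} of $M$ is a matrix obtained by negating some rows and some columns. The topes of an oriented matroid are closed under negation, and negating one coordinate throughout preserves the rank. This gives our first observation.

\begin{prp}\label{switch}
All switchings of a sign matrix have the same value of $\omr$. \qed
\end{prp}

The switchings of ABA-free hypergraphs are the {\em pseudohemisphere hypergraphs} of \cite{kp}, and their connection with pseudoline arrangements is known from that paper. However, an $m\times n$ matrix has $2^{m+n-1}$ switchings. We show that only $n$ of them need to be examined. For a row $T$ and a column $e$, the {\em pivot} $M_{T,e}$ is obtained by first negating the columns in which $T$ is negative, and then negating the rows that have become negative in column $e$. In the pivot, row $T$ and column $e$ are entirely positive.

Our first main result says that, for any row $T$, {\em we have $\omr(M)\leq 3$ if and only if some pivot $M_{T,e}$ has no invertible pair}. The second says that {\em for each fixed $r\geq 4$ it is NP-hard to distinguish the matrices with $\sr(M)\leq r$ from those with $\omr(M)>r$}. Together they show that the completion problem is polynomial for $r\leq 3$ and NP-complete for $r\geq 4$.

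In Section~\ref{forbs} we show that invertible pairs in the pivots obstruct a completion of rank three. In Section~\ref{three} we prove the converse and collect the resulting characterizations. Section~\ref{higher} treats the higher ranks, where conditions like (\ref{force}) still arise but directed cycles can no longer be avoided for free. Section~\ref{conseq} contains the algorithm and its consequences for hypergraphs and split systems.

\section{Pivots and their obstructions}\label{forbs}

We use the covector axioms; all the background is in \cite{om}. For $X,Y\in\{+,0,-\}^E$, the vector $X\circ Y$ agrees with $X$ where $X$ is nonzero, and with $Y$ elsewhere. An {\em oriented matroid} on $E$ is a set $\cL\subseteq\{+,0,-\}^E$ of {\em covectors} that contains the zero vector, is closed under negation and under $\circ$, and has the following property. If $X,Y\in\cL$ and $X(e)=-Y(e)\neq 0$, then some $Z\in\cL$ has $Z(e)=0$ and agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite nonzero signs. We say that $Z$ is obtained by {\em eliminating} $e$. In particular, $Z$ agrees with $X$ and $Y$ wherever these two agree.

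Write $X\leq Y$ if $X$ is obtained from $Y$ by replacing some entries by zero. The maximal covectors are the {\em topes}, so every covector without zeros is a tope. We need the following standard facts.
\begin{itemize}
\item All maximal chains of $\cL$ have the same length, the {\em rank} of $\cL$.
\item The covectors vanishing at $e$, restricted to $E-e$, form an oriented matroid $\cL/e$. If some covector of $\cL$ is nonzero at $e$, then the rank of $\cL/e$ is one less than that of $\cL$.
\item Vectors $p_f\in\mathbb{R}^r$, $f\in E$, define an oriented matroid of rank at most $r$, whose covectors are the vectors $(\sign\langle y,p_f\rangle)_{f\in E}$ with $y\in\mathbb{R}^r$. Every oriented matroid of rank at most two arises in this way with $r=2$.
\end{itemize}

The next two propositions are elementary, and they will be used again in Section~\ref{higher}.

\begin{prp}\label{diff}
If $A,B\in\cL$ and $A(e)=B(e)=+$, then $\cL/e$ has a covector $Z$ such that $Z(f)=A(f)$ whenever $A(f)=-B(f)$.
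\end{prp}

\pf Eliminate $e$ between $A$ and $-B$. \qed

\medskip

Given an ordering $\prec$ of the ground set, a sign vector {\em alternates} if it takes the values $+,-,+$ or the values $-,+,-$ on some $u\prec v\prec w$.

\begin{prp}\label{two}
If an oriented matroid of rank at most two has a tope $X$ without negative entries, then its ground set has an ordering in which no covector alternates.
\end{prp}

\pf If $X=0$, there is no other covector. Otherwise represent the oriented matroid by vectors $p_f\in\mathbb{R}^2$, in coordinates for which $X(f)$ is the sign of the first coordinate of $p_f$. Since $X$ is maximal, $X(f)=0$ only if $p_f=0$. Every other $p_f$ is therefore a positive multiple of some $(1,x_f)$. Order these elements by $x_f$, breaking ties arbitrarily, and put the elements with $p_f=0$ last. Every covector vanishes on the latter elements. On the former it has the form $\sign(\alpha+\beta x_f)$, which is monotone. \qed

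\medskip

Let $\cL$ be a completion of $M$ and let $T$ be a row. We call a column $e$ a {\em wall} of $T$ if $\cL/e$ has a tope $X$ with $X\leq T$ on $E-e$. For an arrangement of hyperplanes, this says that the hyperplane $e$ carries a facet of the cell $T$.

\begin{prp}\label{wall}
In every completion of $M$, every row has a wall.
\end{prp}

\pf Let $0=X_0<X_1<\dots<X_r=T$ be a maximal chain in $\cL$, and choose $e$ with $X_{r-1}(e)=0$. Then $X_0,\dots,X_{r-1}$ give a chain of length $r-1$ in $\cL/e$. Since $T(e)\neq 0$, the rank of $\cL/e$ is $r-1$. Hence $X_{r-1}$ gives a tope of $\cL/e$. \qed

\begin{prp}\label{pivot}
If $e$ is a wall of $T$ in a completion $\cL$ of rank at most three, then $M_{T,e}$ has no invertible pair.
\end{prp}

\pf Negate in $\cL$ the same columns as in the definition of the pivot. We obtain a completion of $M_{T,e}$ in which $e$ is still a wall of $T$. So we may assume that $M=M_{T,e}$. Now $\cL/e$ has rank at most two, and it has a tope without negative entries. Let $\prec$ be the ordering of $E-e$ given by Proposition~\ref{two}. Column $e$ is constant, so it occurs in no linked pair.

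Suppose that $(u,v)$ and $(u',v')$ are linked to the same pair of rows $(A,B)$. Both rows are positive at $e$. By Proposition~\ref{diff}, some covector $Z$ of $\cL/e$ is positive at $u,u'$ and negative at $v,v'$. We claim that $u\prec v$ implies $u'\prec v'$. Assume instead that $u\prec v$ and $v'\prec u'$. If $u\prec v'$, then $Z$ alternates on $u\prec v'\prec u'$. If $v'\prec u$, then $Z$ alternates on $v'\prec u\prec v$. Both cases contradict the choice of $\prec$.

It follows that the pairs of columns in one class of $\Gamma$ are either all increasing or all decreasing. Thus no pair of columns is invertible. If rows $A,B$ formed an invertible pair, then $(A,B)$ would be linked to some $(u,v)$, and $(B,A)$ would be linked to $(v,u)$. Then $u,v$ would be invertible as well. \qed

\begin{cor}\label{obstruction}
If $M$ has a row $T$ such that $M_{T,e}$ contains an invertible pair for every column $e$, then $\omr(M)\geq 4$. \qed
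\end{cor}

\section{Completions of rank three}\label{three}

We now show that the obstruction in Corollary~\ref{obstruction} is the only one. Theorem~\ref{source} turns a pivot without invertible pairs into a Slash-free ordering, and it remains to turn this ordering into an oriented matroid. That step is known in other forms, for strongly separated families \cite{lz} and for ABA-free hypergraphs \cite{kp}. We give a short proof, since our algorithm uses the construction.

A {\em wiring diagram} on $n$ elements is a sequence of permutations from $(1,\dots,n)$ to $(n,\dots,1)$ in which each step exchanges two neighbouring elements, and each pair is exchanged exactly once. It describes a simple arrangement of $n$ pseudolines. For $n\geq 3$ this arrangement defines an oriented matroid of rank three, and the sign vectors of its cells are topes \cite[Chapter 6]{om}. In particular, if $S$ is an initial segment of a permutation in the sequence, then the vector that is positive on $S$ and negative elsewhere is a tope.

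\begin{prp}\label{wiring}
If $M$ has a Slash-free ordering, then $\omr(M)\leq 3$. If $M$ has at least three columns, then a completion of rank exactly three can be computed from the ordering in polynomial time.
\end{prp}

\pf We always have $\omr(M)\leq\sr(M)\leq n$, where $n$ is the number of columns, so assume that $n\geq 3$. Let $A_1,\dots,A_m$ be the rows and $1,\dots,n$ the columns, in the given order. Put $\pi_0=(1,\dots,n)$. For $i=1,\dots,m$, obtain $\pi_i$ from $\pi_{i-1}$ by moving to the front all columns in which $A_i$ is positive. The relative order is kept among the columns that move, and among those that do not. Finally put $\pi_{m+1}=(n,\dots,1)$.

Let $u<v$. We claim that once $v$ precedes $u$, it continues to do so. This is clear for the last step. If $v$ overtakes $u$ in step $j\leq m$, then $A_j(u)=-$ and $A_j(v)=+$. If $u$ overtakes $v$ in a later step $i\leq m$, then $A_i(u)=+$ and $A_i(v)=-$. These four entries form the matrix (\ref{slash}), a contradiction.

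One can pass from $\pi_{i-1}$ to $\pi_i$ by exchanges of neighbours that involve only the pairs ordered differently in the two permutations, each such pair once. By the claim, all these exchanges together form a wiring diagram. The positive columns of $A_i$ are an initial segment of $\pi_i$, so $A_i$ is a tope. \qed

\begin{tm}\label{main3}
For a sign matrix $M$ with a chosen row $T$, each of these conditions implies all the others:
\begin{description}
\item{(i)} $\omr(M)\leq 3$;
\item{(ii)} for some column $e$, the pivot $M_{T,e}$ has no invertible pair;
\item{(iii)} for some column $e$, the graph $G(M_{T,e})$ has no edge-asteroid;
\item{(iv)} for some column $e$, the graph $G(M_{T,e})$ is a cocomparability bigraph;
\item{(v)} some switching of $M$ has a Slash-free ordering;
\item{(vi)} the transpose of $M$ has a completion of rank at most three.
\end{description}
\end{tm}

\pf Corollary~\ref{obstruction} shows that (i) implies (ii). Conditions (ii), (iii) and (iv) are equivalent by Theorem~\ref{source}. A pivot is a switching, so (iv) implies (v). Propositions~\ref{wiring} and~\ref{switch} show that (v) implies (i). Finally, the matrix (\ref{slash}) is symmetric, so (v) holds for $M$ exactly when it holds for the transpose. Applying the equivalence of (i) and (v) to the transpose gives (vi). \qed

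\medskip

The equivalence of (i), (v) and (vi) reflects the familiar duality between points and pseudolines; compare \cite{bbs,kp}. The new conditions are (ii)--(iv), which can be tested efficiently.

\section{Higher ranks}\label{higher}

In rank four, two rows can again force two pairs of columns to be ordered alike. Now, however, we can prescribe the three pairs of a triple independently, and a directed triangle may result. We use this to encode the NP-complete problem of 2-colouring a 3-uniform hypergraph \cite{lovasz}. The layout in blocks, with pairs of rows differing in four places, is adapted from the reduction for $ABAB$-free hypergraphs in \cite{dkps}. Two further things are needed here. We must extract an ordering from an arbitrary oriented matroid, and we must realize the positive instances by vectors.

Let $H$ be a 3-uniform hypergraph with vertices $1,\dots,p$ and hyperedges $\{i_{j1},i_{j2},i_{j3}\}$ for $j=1,\dots,q$, where $q\geq 1$. Second subscripts are read modulo three. Define disjoint {\em blocks}
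\[B_0=\{z\},\qquad B_i=\{a_i,b_i\},\qquad B_{p+j}=\{c_{j1},c_{j2},c_{j3}\},\]
for $1\leq i\leq p$ and $1\leq j\leq q$. Put $U=B_1\cup\dots\cup B_p$, $W=B_{p+1}\cup\dots\cup B_{p+q}$ and $V=\{z\}\cup U\cup W$.

The {\em frame sets} are the empty set, the singletons of $V$, the sets $U$ and $W$, and the complements of all these in $V$. For $1\leq j\leq q$ and $1\leq k\leq 3$, let $i=i_{jk}$ and let $D$ be the union of the blocks $B_t$ with $i<t<p+j$. The corresponding {\em link sets} are
\[S_{jk}=D\cup\{a_i,c_{jk}\}\quad\mbox{and}\quad S'_{jk}=D\cup\{b_i,c_{j,k+1}\}.\]
For $S\subseteq V$, let $[S]$ be the sign vector on $V$ that is positive on $S$ and negative elsewhere. The matrix $M_H$ has the columns $V$ and one more column $e$. For each frame set and each link set $S$, it has a row that equals $[S]$ on $V$ and is positive at $e$. It has $O(p+q)$ rows and columns.

\begin{prp}\label{sound}
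If $\omr(M_H)\leq 4$, then $H$ is 2-colourable.
\end{prp}

\pf Let $\cL$ be a completion of rank at most four, and put $\cN=\cL/e$. Then $\cN$ has rank at most three. We apply Proposition~\ref{diff} to complementary frame sets and to the pairs $S_{jk},S'_{jk}$, and obtain the following.
\begin{description}
\item{(a)} For each frame set $S$, the vector $[S]$ is a covector of $\cN$.
\item{(b)} For all $j,k$ and $i=i_{jk}$, some covector of $\cN$ is positive at $a_i,c_{jk}$ and negative at $b_i,c_{j,k+1}$.
\end{description}
Eliminating $z$ between $[V]$ and $[V-z]$ shows that $\cN/z$ has the all-positive tope. Its rank is at most two. By Proposition~\ref{two}, there is an ordering $\prec$ of $U\cup W$ in which no covector of $\cN/z$ alternates.

We claim that {\em if a covector $Y$ of $\cN$ takes the values $+,-,+$ on $u\prec v\prec w$, then $Y(z)=+$.} Certainly $Y(z)\neq 0$. Suppose that $Y(z)=-$. The covector $[V-v]$ is positive at $z$ and agrees with $Y$ on $u,v,w$. Eliminating $z$ between the two gives an alternating covector of $\cN/z$. This contradiction proves the claim.

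The covectors $[U]$ and $[W]$ are negative at $z$. By the claim, both $U$ and $W$ are intervals of $\prec$. After reversing $\prec$ if necessary, all of $U$ precedes all of $W$.

No covector $Y$ of $\cN$ takes the values $+,-,+,-$ on four increasing elements. Indeed, the claim applied to $Y$ and the first three elements would give $Y(z)=+$, while applied to $-Y$ and the last three it would give $Y(z)=-$. The values $-,+,-,+$ are excluded by negation. It now follows from (b) that, for $i=i_{jk}$,
\begin{equation}\label{force4}
a_i\prec b_i\iff c_{j,k+1}\prec c_{jk}.
\end{equation}
Colour the vertex $i$ red if $a_i\prec b_i$, and blue otherwise. If the $j$-th hyperedge were monochromatic, then (\ref{force4}) would give a directed triangle of $\prec$ on $B_{p+j}$. So the colouring is proper. \qed

\begin{prp}\label{complete}
If $H$ is 2-colourable, then $\sr(M_H)\leq 4$.
\end{prp}

\pf We shall choose real numbers $x_v,h_v$ for $v\in V$. For each frame or link set $S$, we then find a polynomial $g(x)=g_0+g_1x+g_2x^2$ such that
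\begin{equation}\label{real}
\sign\bigl(h_v+g(x_v)\bigr)=[S](v)\quad\mbox{for all } v\in V.
\end{equation}
This suffices. Represent column $v$ by $(1,x_v,x_v^2,h_v)$, column $e$ by $(0,0,0,1)$, and the row of $S$ by $(g_0,g_1,g_2,1)$. The inner products then have the signs of $M_H$.

Fix a proper colouring of $H$ in red and blue. We first assign a point $(\xi_v,\eta_v)$ to each $v\in V$, using
\[P=(0,0),\quad Q=(1,-3),\quad R_1=(2,3),\quad R_2=(0,0),\quad R_3=(-2,-9).\]
Assign $(0,0)$ to $z$. If $i$ is red, assign $P$ to $a_i$ and $Q$ to $b_i$; if $i$ is blue, do the opposite. The $j$-th hyperedge is not monochromatic, so there is a permutation $\rho$ of $\{1,2,3\}$ such that $\rho(k)<\rho(k+1)$ exactly when $i_{jk}$ is red. Assign $R_{\rho(k)}$ to $c_{jk}$. The points were chosen for the following values, where the maxima are in bold.
\[
\begin{array}{c|cc|ccc}
 & \multicolumn{2}{c|}{\eta+s\xi} & \multicolumn{3}{c}{\eta-s\xi}\\
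s & P & Q & R_1 & R_2 & R_3\\ \hline
1 & \mathbf{0} & -2 & \mathbf{1} & 0 & -7\\
2 & \mathbf{0} & -1 & -1 & \mathbf{0} & -5\\
4 & 0 & \mathbf{1} & -5 & \mathbf{0} & -1\\
5 & 0 & \mathbf{2} & -7 & 0 & \mathbf{1}
\end{array}
\]
For a small $\delta>0$ and $v\in B_t$, put $x_v=t+\delta\xi_v$ and $h_v=\delta\eta_v$.

Let $S$ be one of $S_{jk},S'_{jk}$, and write $i=i_{jk}$ and $t=p+j$. The set $S$ has one element in $B_i$ and one in $B_t$. By the choice of $\rho$, the points of these two elements are either $P$ and one of $R_1,R_2$, or $Q$ and one of $R_2,R_3$. So the table provides an $s$ for which the first element is the unique maximizer of $\eta+s\xi$ on $B_i$, and the second is the unique maximizer of $\eta-s\xi$ on $B_t$. Let $\theta$ and $\theta'$ be these two maxima, each decreased by $1/2$. Let $\lambda$ be the affine function with $\lambda(i)=\theta$ and $\lambda(t)=\theta'$, and define
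\[g(x)=\frac{s(x-i)(t-x)}{t-i}-\delta\lambda(x).\]
As $\delta\to 0$, we have
\[
h_v+g(x_v)=
\begin{cases}
\delta(\eta_v+s\xi_v-\theta)+O(\delta^2) & \mbox{if } v\in B_i,\\
\delta(\eta_v-s\xi_v-\theta')+O(\delta^2) & \mbox{if } v\in B_t,\\
s(\ell-i)(t-\ell)/(t-i)+O(\delta) & \mbox{if } v\in B_\ell,\ \ell\neq i,t.
\end{cases}
\]
In each case the leading term is nonzero, and it is positive exactly when $v\in S$. We may therefore fix one $\delta<1/4$ for which (\ref{real}) holds for all link sets.

The numbers $x_v$ are now distinct, and the blocks occur along the line in the order $B_0,B_1,\dots,B_{p+q}$. If $S$ is empty, a singleton, $U$ or $W$, then $S$ is an interval in this order of $V$. Hence some polynomial of degree at most two has the sign $[S](v)$ at every $x_v$. A large positive multiple of it satisfies (\ref{real}) for $S$, and a large negative multiple does so for $V\setminus S$. \qed

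\medskip

To raise the rank, let $M^*$ be obtained from $M$ by adding a column $f$ and replacing each row $A$ by the two rows $(A,+)$ and $(A,-)$.

\begin{prp}\label{pad}
We have $\sr(M^*)\leq\sr(M)+1$ and $\omr(M^*)\geq\omr(M)+1$.
\end{prp}

\pf Duplicating rows does not change the rank of a real matrix, and adding a column increases it by at most one. This proves the first inequality. For the second, let $\cL$ be a completion of $M^*$. Eliminating $f$ between $(A,+)$ and $(A,-)$ gives $(A,0)$. Thus $\cL/f$ is a completion of $M$, and its rank is one less. \qed

\begin{tm}\label{main4}
For each fixed $r\geq 4$, it is NP-complete to decide whether $\omr(M)\leq r$. The problem remains NP-hard under the promise that either $\sr(M)\leq r$ or $\omr(M)>r$.
\end{tm}

\pf Apply the operation $M\mapsto M^*$ to $M_H$ a total of $r-4$ times. By Propositions~\ref{sound}, \ref{complete} and~\ref{pad}, the resulting matrix has sign rank at most $r$ if $H$ is 2-colourable, and it has no completion of rank at most $r$ otherwise. This proves hardness.

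For membership in NP, describe a completion with $n$ elements by its chirotope, a table of at most $n^r$ signs. Since $r$ is fixed, the chirotope axioms can be checked and the signed circuits listed in polynomial time. A row is a covector exactly when it is orthogonal to all these circuits \cite[Chapter 3]{om}. \qed

\section{Conclusions}\label{conseq}

The {\em link graph} of a sign matrix has as vertices the ordered pairs of distinct rows and the ordered pairs of distinct columns. Its edges join the linked pairs, so its components are the classes of $\Gamma$.

\begin{tm}\label{algo}
One can decide in time $O(m^2n^2\min\{m,n\})$ whether an $m\times n$ sign matrix $M$ has $\omr(M)\leq 3$. If it does, a completion of rank at most three can be constructed in polynomial time. If it does not, the algorithm returns a certificate consisting of $\min\{m,n\}$ paths, each exhibiting an invertible pair in a pivot.
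\end{tm}

\pf By Theorem~\ref{main3}, we may transpose $M$ for the purpose of the test, so assume that $n\leq m$. Fix a row $T$. For each column $e$, build the link graph of $M_{T,e}$ and find its components, in time $O(m^2n^2)$. If for each $e$ there is a path from some $(x,y)$ to $(y,x)$, then these $n$ paths certify that $\omr(M)\geq 4$, by Corollary~\ref{obstruction}.

Otherwise some pivot has no invertible pair, and Theorem~\ref{source} gives a Slash-free ordering of it. This ordering remains Slash-free when any transposition is undone. Proposition~\ref{wiring} now gives a completion of a switching of the original matrix, and we negate the switched columns back. \qed

\medskip

A matrix has $\omr(M)=1$ exactly when its rows are equal up to sign, and rank two is covered by \cite{lien}. Theorems~\ref{main4} and~\ref{algo} thus complete the classification.

\begin{tm}
Deciding whether a sign matrix has a completion of rank at most $r$ is polynomial for $r\leq 3$, and NP-complete for every fixed $r\geq 4$. \qed
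\end{tm}

By condition (v) of Theorem~\ref{main3}, the same algorithm recognizes pseudohemisphere hypergraphs. We turn to the other two classes from the introduction.

\begin{tm}\label{flat}
For a hypergraph $H$ on a set $V$ of at least three vertices, the conditions below are equivalent, and they can be tested in polynomial time:
\begin{description}
\item{(i)} $H$ is a pseudohalfplane hypergraph;
\item{(ii)} the splits $A\,|\,V\setminus A$, for $A\in H$, form a flat system;
\item{(iii)} these splits can be displayed by a planar split network;
\item{(iv)} for some $e\in V$, complementing all hyperedges that miss $e$ makes $H$ ABA-free.
\end{description}
\end{tm}

\pf Let $M$ be the sign matrix of $H$, with an all-positive row $T$ added. By the theorem of \cite{bbs}, each of (ii) and (iii) says that $M$ has a completion of rank three. By Theorem~\ref{main3} and Proposition~\ref{wiring}, this is the same as $\omr(M)\leq 3$.

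The pivot $M_{T,e}$ negates no column, and it negates exactly the rows of the hyperedges that miss $e$. So $\omr(M)\leq 3$ implies (iv), by Theorem~\ref{main3}. Condition (iv) implies (i) by definition. A constant row occurs in no copy of (\ref{slash}), so (i) implies condition (v) of Theorem~\ref{main3}, and hence $\omr(M)\leq 3$. The test is that of Theorem~\ref{algo}. \qed

\medskip

The four-element condition of \cite{bbs} for flat systems of maximum size has no counterpart in general, because long cycles give arbitrarily large obstructions.

\begin{prp}\label{cycles}
For each $k\geq 4$ there is a sign matrix $M$ with an all-positive row and $\omr(M)\geq 4$, in which every submatrix with fewer than $k$ rows or fewer than $k$ columns has a completion of rank at most three.
\end{prp}

\pf Take columns $1,\dots,k$ and $e$. For each $i$ modulo $k$, take a {\em cycle row} that is positive exactly at $i$, $i+1$ and $e$. Add the all-positive row $T$, and the row $T'$ that is negative only at $e$.

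In any completion, eliminating $e$ between $T$ and $T'$ shows that $e$ is a wall of $T$. The pivot $M_{T,e}$ leaves the cycle rows unchanged, so $G(M_{T,e})$ contains an induced cycle of length $2k\geq 8$. Such a graph is not a cocomparability bigraph \cite{hhlm}. By Theorem~\ref{source} and Proposition~\ref{pivot}, we have $\omr(M)\geq 4$.

A submatrix as in the statement omits a cycle row or one of the columns $1,\dots,k$. After $T'$ is negated, column $e$ is constant. The other columns of the submatrix can be ordered so that the positive entries of each row are consecutive among them. The corresponding hypergraph is ABA-free, and Theorem~\ref{main3} applies. \qed

\medskip

We end with a remark on the hypothesis that every entry of $M$ is given. If entries may be left unspecified, then rank three is already NP-hard, as the results of \cite{knuth,tsch} would suggest. To see this, take the columns $V$ of Section~\ref{higher}, the rows in (a), and the rows in (b) with only their four listed entries specified. If some filling has a completion of rank at most three, then the proof of Proposition~\ref{sound}, applied to this completion in place of $\cN$, shows that $H$ is 2-colourable. Conversely, if $H$ is 2-colourable, then the differences of the polynomials in the proof of Proposition~\ref{complete} have the specified signs at the points $x_v$. After a small perturbation, they give a filling of sign rank at most three.

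\end{document}
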